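\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[left=1in,right=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Ku}{\mathrm{Ku}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\sk}{\mathsf{k}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
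\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title[Equivariant Kuznetsov components]{Equivariant Kuznetsov components for cubic fourfolds with an arbitrary group of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine all pairs of a smooth cubic fourfold $X$ and a non-trivial group $G\subset\Aut(X)$ for which the equivariant Kuznetsov component $\Ku_G(X)$ is the derived category of a smooth projective variety. Apart from explicit pairs that give abelian and bielliptic surfaces, this happens exactly when $G$ is symplectic. The variety is then an untwisted $K3$ surface, whose transcendental lattice is that of the quotient $X/G$.
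\end{abstract}
\maketitle

\section{Introduction}
The Kuznetsov component $\Ku(X)$ of a smooth cubic fourfold $X\subset\bP^5$ behaves like the derived category of a $K3$ surface. It is equivalent to one only along a countable union of divisors in moduli \cite{Kuz10,AT14,BLMNPS}. A group $G\subset\Aut(X)$ acts on $\Ku(X)$, and one can ask when the category $\Ku_G(X)$ of linearised objects is geometric. If $G$ is symplectic, that is, if it acts trivially on $H^{3,1}(X)$, then $\Ku_G(X)$ is again a $2$-Calabi--Yau category.

Flapan, Frei and Marquand \cite[Theorem 1.1]{FFM} treated a general cubic with a symplectic involution. They proved that $\Ku_G(X)\simeq D^b(S)$, where $S$ is the $K3$ surface in the fixed locus on the Fano variety of lines $F(X)$. They also asked whether other groups can produce new $2$-Calabi--Yau categories. In this paper we treat every smooth $X$ and every non-trivial $G$, symplectic or not.

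The statement needs two definitions. Let $\omega=e^{2\pi i/3}$. A smooth cubic of the form
\begin{equation}\label{eq:split}
f_1(x_0,x_1,x_2)+f_2(x_3,x_4,x_5)=0
\end{equation}
has the symplectic automorphism $\tau=\diag(1,1,1,\omega,\omega,\omega)$. The lines joining the plane cubics $C_i=V(f_i)$ form an abelian surface $A=C_1\times C_2\subset F(X)$, which $\tau$ fixes pointwise. We call a pair $(X,G)$ \textbf{split} if, in suitable coordinates, $X$ has the form \eqref{eq:split}, $\langle\tau\rangle$ is a normal subgroup of $G$, and $G/\langle\tau\rangle$ acts freely on $A$.

Next, let $T(X)\subset H^4(X,\bZ)$ be the transcendental lattice. If $G$ is symplectic, then $T(X)_\bQ\subset H^4(X,\bQ)^G=H^4(X/G,\bQ)$. For a projective resolution $Y\to X/G$, we let $T(X/G)$ be the lattice of classes in $H^4(Y,\bZ)/\mathrm{torsion}$ that lie in the pullback of $T(X)_\bQ$. It does not depend on $Y$.

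\begin{theorem}\label{thm:main}
Let $X$ be any smooth complex cubic fourfold and let $G\subset\Aut(X)$ be any non-trivial subgroup.
\begin{enumerate}
\item If $(X,G)$ is split, then $\Ku_G(X)\simeq D^b(A/G)$. The surface $A/G$ is abelian if $G$ is symplectic, and bielliptic otherwise.
\item If $(X,G)$ is not split and $G$ is symplectic, then there is a projective $K3$ surface $S$ with an equivalence and a Hodge isometry
\[\Ku_G(X)\simeq D^b(S),\qquad T(S)\cong T(X/G)(-1).\]
For $|G|>2$ the isometry determines $S$ up to isomorphism. For $|G|=2$ one can take for $S$ the two-dimensional component of $F(X)^G$.
\item In all other cases, $\Ku_G(X)$ is not equivalent to $D^b(Y,\alpha)$ for any smooth projective variety $Y$ and any Brauer class $\alpha$.
\end{enumerate}
\end{theorem}

Thus non-trivial symplectic groups never give a new $2$-Calabi--Yau category, and a Brauer class is never needed. In a symplectic split pair, $G/\langle\tau\rangle$ acts on $A$ by translations by $3$-torsion points, so $|G|$ divides $3^5$. A bielliptic example is the Fermat cubic with $G=\langle\tau,\diag(1,\omega,\omega^2,1,1,\omega)\rangle$.

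When a normal subgroup fixes a surface of lines, the equivalence is explicit.

\begin{proposition}[Proposition \ref{prop:surface}]\label{prop:intro}
Let $N$ be a normal symplectic subgroup of $G$, and let $S$ be a two-dimensional component of $F(X)^N$ that is preserved by $G$. Then $\Ku_G(X)\simeq D^b_{G/N}(S)$.
\end{proposition}

The functor here is the one used in \cite{FFM}. The case $G=\langle\tau\rangle$ of Theorem \ref{thm:main} is due to Beckmann and Oberdieck \cite[\S7.4]{BOa}, with a second proof by Hu \cite{Hu}. Further examples with $G$ of prime order are discussed by Pedrini \cite{Ped}. By Ouchi \cite{Ouchi}, $\Ku(X)$ is itself the derived category of a $K3$ surface once $X$ has more than two symplectic automorphisms. For symplectic actions on such a category, \cite[Theorem 1.1]{BOa} shows that the equivariant category is geometric, provided that some moduli space has a linearisable two-dimensional fixed component. The existence of such a two-dimensional family of objects is the main difficulty in part (2).

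\begin{remark}
Part (3) concerns varieties. By Proposition \ref{prop:intro}, some of the categories it covers are derived categories of orbifolds, for instance when $G$ contains a central symplectic involution. We do not classify these. We also make no claim on the rationality of $X/G$, which \cite{FFM} establishes for a general symplectic involution.
\end{remark}

\subsection*{Method of proof}
Let $G$ be symplectic. We first prove a Hodge index theorem for $\Ku_G(X)$, which allows us to deform its natural stability condition. It then suffices to find one object with the self-extensions of a point on a surface. For groups of prime order we build one from a fixed line. For perfect groups we build one from the residue field at the vertex of the cone over $X$, using the classification of Laza and Zheng \cite{LZ}. Every other group has a non-trivial normal subgroup $N$ of prime index. Here we argue by induction, starting from a $G$-invariant isotropic class for $\Ku_N(X)$. Such a class exists by a rank count, which rests on the absence of modular forms of weight two and level one.

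We identify the resulting surface by comparing the topological $K$-theory of $[X/G]$ with that of a resolution of $X/G$. For non-symplectic groups, the Serre functor and the Euler form leave only bielliptic surfaces, and odd $K$-theory then forces the pair to be split.

\subsection*{Outline}
Section \ref{sec:prelim} collects the results we use. Section \ref{sec:invariants} computes invariants of $\Ku_G(X)$ and proves Proposition \ref{prop:intro}. Section \ref{sec:semirigid} constructs point-like objects. Section \ref{sec:equivalence} completes the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
We work over $\bC$. Throughout, $V=\bC^6$, $X=V(f)\subset\bP(V)$ is a smooth cubic, and $G$ is a subgroup of the finite group $\Aut(X)\subset\mathrm{PGL}(V)$.

\subsection{Automorphisms}\label{subsec:aut}
Let $\Gamma\subset\mathrm{GL}(V)$ be the preimage of $G$, and let $\tG\subset\Gamma$ be the stabiliser of $f$. It is a central extension of $G$ by $\mu_3$. The determinant of $\tG$ descends to $G$, and $H^{1,3}(X)\cong\det$ by Griffiths' residue description. Hence the symplectic subgroup is $G_s=\ker(\det)$.

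Let $U\neq0$ be a joint eigenspace of commuting elements of $\tG$. If one of the eigenvalues is not in $\mu_3$, then $f|_U=0$. Otherwise $f|_U$ is nonsingular. Indeed, after rescaling the elements they fix $U$, and for $0\ne x\in U$ the non-zero linear form $df_x$ is invariant, so it is non-zero on $U$.

For $g\in\tG$ with eigenvalues $e^{2\pi i\alpha_j}$, $0\le\alpha_j<1$, put $\age(g)=\sum\alpha_j$ and $d(g)=\dim V^g$.

\begin{lemma}\label{lem:age}
Let $g\in\tG\setminus\mu_3$ have determinant $1$. Then $d(g)\le4$. If $d(g)=3$, then $g$ or $g^{-1}$ is conjugate to $\tau$. If $d(g)$ is even, then $\age(g)=3-d(g)/2$ and $\det(1-g|_{V/V^g})>0$.
\end{lemma}
\begin{proof}
The first claim is clear. Write $d=d(g)$. Give an eigencoordinate the weight $\alpha_j$ if $\alpha_j\ne0$, and the weight $1/3$ otherwise. Every monomial of $f$ has weight at least $1$. If all six weights are equal, then $g$ is conjugate to $\tau$. If not, then by GIT stability of smooth cubics some monomial has weight less than three times the average weight. This gives $\age(g)>2-d/3$.

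The ages of $g$ and $g^{-1}$ are integers with sum $6-d$. If both exceed $2-d/3$, then $d\ne3$, and for even $d$ both equal $m=3-d/2$. In that case
\[\det(1-g|_{V/V^g})=(-2i)^{2m}e^{\pi im}\prod_{\alpha_j\ne0}\sin(\pi\alpha_j)>0.\qedhere\]
\end{proof}

A \textbf{$\tau$-subgroup} of $G$ is a subgroup generated by the image of an element of $\tG$ that is conjugate in $\mathrm{GL}(V)$ to $\tau$. In eigencoordinates for such an element, $X$ has the form \eqref{eq:split}. The following observation goes back to Harrison \cite{Har}.

\begin{lemma}\label{lem:commute}
Any two elements $a,b\in\tG$ conjugate in $\mathrm{GL}(V)$ to $\tau$ commute.
\end{lemma}
\begin{proof}
Let $B$ be the symmetric trilinear form of $f$. By \eqref{eq:split}, $B(ax,y,z)=B(x,ay,z)$, and likewise for $b$. Hence $B(abx,y,z)=B(x,ay,bz)=B(bax,y,z)$. Since $X$ is not a cone, $ab=ba$.
\end{proof}

We use the following parts of the classification of symplectic automorphisms.

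\begin{theorem}[{\cite[Theorems 1.2 and 1.8]{LZ}, \cite[Theorem 0.1]{Fu}}]\label{thm:LZ}
Let $H=\Aut(X)_s$, and let $s$ be the rank of its coinvariant lattice in $H^4(X,\bZ)$, so that $\rk T(X)\le22-s$.
\begin{enumerate}
\item If $|H|>2$, then $s\ge12$. If $s\le14$, then $|H|\le4$ or $H=S_3$.
\item If $5$ divides $|H|$ and $s\le18$, then $H$ is $D_{10}$, $5{:}4$ or $A_5$. If a prime $p\geq7$ divides $|H|$, then $H$ is $7{:}3$, $L_2(7)$, $A_7$ or $L_2(11)$.
\item If $H$ is not solvable, then it is $A_5$, $S_5$, $(S_3\times S_5)\cap A_8$, $A_6$, $M_{10}$, $A_7$, $L_2(7)$, $L_2(11)$ or $3^4{:}A_6$. The last case occurs only for the Fermat cubic.
\item An element of $H$ of order $2,3,4,5,7$ or $11$ has a lift preserving $f$ whose exponents $(\alpha_j)$ are, up to replacing it by another generator of the same group, among
\begin{gather*}
\tfrac12(0,0,0,0,1,1),\quad\tfrac13(0,0,0,0,1,2),\quad\tfrac13(0,0,1,1,2,2),\quad\tfrac13(0,0,0,1,1,1),\\
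\tfrac14(0,0,2,2,1,3),\quad\tfrac15(0,0,1,2,3,4),\quad\tfrac17(1,2,3,4,5,6),\quad\tfrac1{11}(0,1,3,4,5,9).
\end{gather*}
\end{enumerate}
\end{theorem}

\subsection{Equivariant categories}\label{subsec:equivariant}
Recall that $\Ku(X)=\langle\calO_X,\calO_X(1),\calO_X(2)\rangle^\perp$. The category $\Ku_G(X)\subset D^b_G(X)$ consists of the objects whose underlying complex lies in $\Ku(X)$. It is admissible. Its complement is generated by an exceptional collection indexed by the irreducible representations $\rho$ of $\tG$, namely the sheaves $\calO_X(j)\otimes\rho$, where $j\in\{0,1,2\}$ is chosen so that $\mu_3$ acts trivially.

By \cite{BLS}, $\Ku_G(X)$ is admissible in the derived category of a smooth projective variety. In particular, any equivalence $D^b(Y,\alpha)\simeq\Ku_G(X)$ is of Fourier--Mukai type \cite{CS}. For a normal subgroup $N\subset G$, the forgetful functor $\Res\colon\Ku_G(X)\to\Ku_N(X)$ has a two-sided adjoint $\Ind$, and $\Res\Ind E=\bigoplus_{g\in G/N}g^*E$.

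Serre duality on $\Ku(X)$ is a canonical perfect pairing
\[\Hom(E,F)\otimes\Ext^2(F,E)\to H^{1,3}(X),\]
given by composition and a trace map \cite[\S4]{KM}. Taking invariants (see also \cite{BOb}), the Serre functor of $\Ku_G(X)$ is
\begin{equation}\label{eq:serre}
(-\otimes{\det}^{-1})[2].
\end{equation}

Suppose that $G$ is symplectic. Then $\Ku_G(X)$ is $2$-Calabi--Yau, and each $\Ext^1(E,E)$ carries a symplectic form, so has even dimension. Let $\Lambda_G$ be the numerical Grothendieck group, with the symmetric pairing $(v,w)=-\chi(v,w)$. An object $E$ with $\Hom(E,E)=\bC$ and no negative self-extensions is \textbf{spherical} if $\Ext^1(E,E)=0$, and \textbf{semirigid} if $\dim\Ext^1(E,E)=2$. Equivalently, $[E]^2=-2$ or $[E]^2=0$. For the trivial group, $\Lambda_1$ contains a canonical $\Aut(X)$-invariant copy of the positive definite lattice $A_2$, fixed pointwise, whose orthogonal complement is negative definite \cite{AT14}.

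We write $K^0,K^1$ for topological $K$-theory of dg categories \cite{Bla}. It is additive in semi-orthogonal decompositions. It agrees with equivariant $K$-theory for $D^b_G(Y)$ \cite{HP}, and with twisted $K$-theory for $D^b(Y,\alpha)$ \cite{Mou}. For a smooth projective $G$-variety $Y$, the localised Chern characters $\ch_g$ give an isomorphism \cite{AS}
\begin{equation}\label{eq:AS}
K^*_G(Y)\otimes\bC\cong\Big(\bigoplus_{g\in G}H^*(Y^g,\bC)\Big)^G.
\end{equation}
Tensoring with a character of $G$ multiplies the $g$-summand by its value at $g$. Note that $K^1(\Ku_G(X))=K^1_G(X)$.

\subsection{Two sources of objects}\label{subsec:objects}
For a line $\ell\subset X$, let $F_\ell$ be the kernel of the evaluation map $\calO_X^{\oplus4}\to I_\ell(1)$. By \cite[\S5]{KM}, the $F_\ell$ are pairwise non-isomorphic stable sheaves in $\Ku(X)$, and the Kodaira--Spencer map $T_\ell F(X)\to\Ext^1(F_\ell,F_\ell)$ is an isomorphism. The class $[F_\ell]$ is a root of $A_2$.

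Now let $R=\bC[V]/(f)$, and consider the functor
\[\Theta\colon D^b(X)\to D^{\mathrm{gr}}_{\mathrm{sg}}(R),\qquad E\mapsto\bigoplus_{m\ge1}R\Gamma(X,E(m)).\]
By Orlov's theorem \cite[Theorem 2.5]{Orl}, $\Theta$ kills the first three terms of
\begin{equation}\label{eq:sod}
D^b(X)=\langle\calO_X(-3),\calO_X(-2),\calO_X(-1),\Ku(X)\rangle
\end{equation}
and is an equivalence on $\Ku(X)$. It takes $G$-equivariant complexes to $\Gamma$-equivariant modules. A representation $\rho$ of $\Gamma$, viewed as an $R$-module supported at the reduced origin, therefore defines an object $\sk_\rho\in\Ku_G(X)$. Each $\Theta(\calO_X(j))$ lies in the subcategory generated by modules of finite length.

The stable Ext groups of the residue field of $R$ are $\bigwedge^*V\otimes\bC[u^{\pm1}]$, where $V$ has cohomological degree $1$, and $u$ has degree $2$ and is dual to $f$ (see \cite{Dyc}). This is computed by the Tate resolution, which is $\Gamma$-equivariant. Hence
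\[\Ext^*(\sk_\rho,\sk_{\rho'})=\big(\Hom(\rho,\rho')\otimes\textstyle\bigwedge^*V\otimes\bC[u^{\pm1}]\big)^\Gamma.\]
We need two consequences. Let $\chi_g(E,F)$ be the supertrace of $g\in G$ on $\Ext^*_X(E,F)$, so that the Euler form of $\Ku_G(X)$ is $\frac1{|G|}\sum_g\chi_g$. Then
\begin{equation}\label{eq:euler}
\chi_g(\sk_\rho,\sk_{\rho'})=\frac13\sum_{\tilde g}\overline{\tr\rho(\tilde g)}\,\tr\rho'(\tilde g)\,\det(1-\tilde g),
\end{equation}
where $\tilde g$ runs over the three lifts of $g$ to $\tG$. Next, $W=\bigwedge^3V$ is a representation of $\tG/\mu_3=G$. If $\rho,\rho'$ are representations of $G$, then $\Ext^i(\sk_\rho,\sk_{\rho'})$ vanishes for $i\notin\{0,1,2\}$, and for $i=0,1,2$ it equals
\begin{equation}\label{eq:ext}
\Hom_G(\rho,\rho'),\qquad\Hom_G(\rho,\rho'\otimes W),\qquad\Hom_G(\rho,\rho'\otimes\det).
\end{equation}

\subsection{Stability conditions}\label{subsec:stability}
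Following \cite[Remark 4.7]{PPZ}, call a stability condition \textbf{proper} if it has the openness and boundedness properties of \cite{BLMNPS}. Its semistable objects of fixed class and phase then have a proper good moduli space, and its deformations are again proper \cite[Theorems 21.24 and 22.2]{BLMNPS}. We use three further facts.

First, $\Ku(X)$ has a proper stability condition $\sigma$ with central charge $(\eta,-)$, where $\mathrm{Re}\,\eta$ and $\mathrm{Im}\,\eta$ form a basis of $A_2\otimes\bR$ \cite{BLMS,BLMNPS}. It is fixed by $\Aut(X)$ \cite[Theorem 1.2]{Ouchi}.

Second, let $N\subset G$ be normal and let $\nu$ be a $G/N$-invariant stability condition on $\Ku_N(X)$. It induces a stability condition $\nu_G$ on $\Ku_G(X)$ with central charge $Z_\nu\circ\Res$, for which $E$ is semistable of phase $\phi$ if and only if $\Res E$ is \cite{MMS}, \cite[\S4]{PPZ}. In particular we obtain $\sigma_G$. It inherits properness from $\sigma$, because the stack of linearised objects is the $G$-fixed stack, which is of finite type over the stack of objects; see \cite[\S3]{BOa}.

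Third, let $(S,\alpha)$ be a twisted $K3$ surface. Suppose that all skyscraper sheaves are stable of the same phase for a stability condition, and that the kernel of its central charge is negative definite and contains no $(-2)$-class. Then it lies in the distinguished component $\Stab^\dagger(S,\alpha)$ \cite[\S\S10--11]{Bri}, \cite[\S3.1]{HMS}. For a primitive isotropic class $w$ and a $w$-generic point of this component, there are stable objects of class $w$ \cite[\S6]{BM}.

\section{Invariants of $\Ku_G(X)$}\label{sec:invariants}

\subsection{A Hodge index theorem}

\begin{proposition}\label{prop:index}
If $G$ is symplectic, then the orthogonal complement of the positive definite plane $\Ind A_2$ in $\Lambda_G$ is negative definite.
\end{proposition}
\begin{proof}
The pairing is non-degenerate, so it is enough to show that $\chi_g(x,x)\ge0$ for all $g\in G$ and all $x\in K_0(\Ku_G(X))$ orthogonal to $\Ind A_2$. For $g=1$ this holds because $\Res x\perp A_2$. For $g\ne1$ we show it for every $x$, and we may assume that $G=\langle g\rangle$.

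By the holomorphic Lefschetz formula, $\chi_g$ is obtained through $\ch_g$ from the sesquilinear form
\[\chi_g(a,b)=\int_{X^g}\bar a^\vee\, b\,\theta,\qquad\theta=\frac{\td(X^g)}{\ch_g(\lambda_{-1}N^\vee_{X^g/X})},\]
on $H^{\mathrm{ev}}(X^g,\bC)$, where $\vee$ is $(-1)^i$ on $H^{2i}$. Write $H^{\mathrm{ev}}(X^g,\bC)=H_{\mathrm{amb}}\oplus H_{\mathrm{prim}}$, where $H_{\mathrm{amb}}$ is the image of the cohomology of $\bP(V)^g$. The equivariant class of $T_X$ is restricted from $\bP(V)$, so $\theta\in H_{\mathrm{amb}}$. The two summands are therefore orthogonal. Write $\ch_g(x)=a+b$ accordingly.

The space $H_{\mathrm{prim}}$ comes from the smooth cubics $X\cap\bP(V^{\tilde g})$ with $d(\tilde g)=2$ or $4$. These are triples of points and cubic surfaces. On each of them the degree zero part of $\theta$ is $\det(1-\tilde g^{-1}|_{V/V^{\tilde g}})^{-1}$, which is positive by Lemma \ref{lem:age}. By the Hodge index theorem for cubic surfaces, $\chi_g(b,b)\ge0$.

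The space $H_{\mathrm{amb}}$ is spanned by the classes of the linearised line bundles $\calO_X(j)$. By \S\ref{subsec:objects}, it lies in the span of the classes of $\calO_X(-1),\calO_X(-2),\calO_X(-3)$ and of the $\sk_\rho$. By \eqref{eq:sod}, both $a$ and the $\ch_g(\sk_\rho)$ are left orthogonal to these three line bundles, whose Gram matrix is unitriangular. So $a$ is a linear combination of the $\ch_g(\sk_\rho)$. By \eqref{eq:euler}, $\chi_g(a,a)$ is then a non-negative combination of the numbers $\det(1-\tilde g)$. These are non-negative by Lemma \ref{lem:age}.
\end{proof}

The kernel of the central charge of $\sigma_G$ is the complement in Proposition \ref{prop:index}, and its image is discrete. Since stable objects satisfy $[E]^2\ge-2$, it follows that $\sigma_G$ has the support property with respect to the whole lattice $\Lambda_G$. Thus its central charge can be deformed freely in $\Hom(\Lambda_G,\bC)$.

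\begin{lemma}\label{lem:criterion}
Let $G$ be symplectic and let $(S,\alpha)$ be a twisted smooth projective surface. A Fourier--Mukai functor $D^b(S,\alpha)\to\Ku_G(X)$ that sends the skyscraper sheaves to pairwise orthogonal semirigid objects is an equivalence.
\end{lemma}
\begin{proof}
The functor is fully faithful by the criterion of Bondal and Orlov, in the twisted form of \cite[Theorem 3.2.1]{Cal}. Its image is admissible, hence an orthogonal summand by the Calabi--Yau property. It remains to show that $\Ku_G(X)$ is indecomposable.

Take a line $\ell$ with trivial stabiliser, and let $E_1=F_\ell$. Let $E_2$ be its image under the autoequivalence $\mathbf L_{\calO_X}(-\otimes\calO_X(1))$ of $\Ku(X)$. This autoequivalence commutes with each $g^*$ and acts on $A_2$ by a rotation of order three \cite{Huy}. Both objects $\Ind E_i$ have endomorphism ring $\bigoplus_g\Hom(E_i,g^*E_i)=\bC$, and $\chi(\Ind E_1,\Ind E_2)=|G|\neq0$. So they lie in the same summand of any orthogonal decomposition. Their classes span $\Ind A_2$, so the central charge of $\sigma_G$ vanishes on the other summand. Every stable object is indecomposable and has non-zero central charge, so it lies in the first summand. Stable objects generate the category, so the other summand is zero.
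\end{proof}

\subsection{Fixed surfaces and odd $K$-theory}

\begin{proposition}\label{prop:surface}
Let $G\subset\Aut(X)$ be arbitrary, let $N\subset G_s$ be normal in $G$, and let $S$ be a two-dimensional component of $F(X)^N$ preserved by $G$. Then there is an equivalence $D^b_{G/N}(S)\simeq\Ku_G(X)$ commuting with tensoring by characters of $G/N$.
\end{proposition}
\begin{proof}
We use the kernel of \cite[\S4]{FFM}. The sheaves $F_\ell$ form a $\tG$-equivariant flat family $\calF$ on $F(X)\times X$. The group $\mu_3$ acts on $\calF$ by a character, and on the Pl\"ucker line bundle by a non-trivial character. After twisting by a power of the latter, $\calF$ is $G$-equivariant. Its restriction to $S\times X$ defines functors
\[\Phi_N\colon D^b(S)\to\Ku_N(X),\qquad\Phi_G\colon D^b_{G/N}(S)\to\Ku_G(X),\]
which are compatible with $\Res$ and $\Ind$.

For $\ell\in S$ we have $\Ext^1(F_\ell,F_\ell)^N=T_\ell S$, so $\Phi_N(\calO_\ell)$ is semirigid. For $\ell\ne\ell'$, stability and Serre duality give $\Ext^i(F_\ell,F_{\ell'})=0$ for $i\ne1$. The equivariant Euler characteristic is constant on $S\times S$ and vanishes on the diagonal. Hence $\Ext^1(F_\ell,F_{\ell'})^N=0$. By Lemma \ref{lem:criterion}, $\Phi_N$ is an equivalence.

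Taking $G/N$-invariants of morphism spaces shows that $\Phi_G$ is fully faithful. If $E$ is right orthogonal to its image, then $\Res E$ is right orthogonal to the image of $\Phi_N$ by adjunction. So $E=0$, and $\Phi_G$ is an equivalence.
\end{proof}

The proposition applies to $N=\langle\tau\rangle$ and $S=A$. It also applies to a symplectic involution of any smooth cubic. Indeed, by Theorem \ref{thm:LZ}(4) we can then write $f=f_0(x_0,\dots,x_3)+\sum_{i=0}^3x_iq_i(x_4,x_5)$. Apart from $28$ isolated points, the fixed scheme in $F(X)$ is
\begin{equation}\label{eq:K3}
S=V\Big(f_0,\ \sum x_iq_i\Big)\subset\bP^3\times\bP^1.
\end{equation}
As part of the fixed scheme of a symplectic involution, $S$ is smooth with components of even dimension. So it is a smooth complete intersection surface, and it is a $K3$ surface by adjunction and the Lefschetz theorem.

\begin{lemma}\label{lem:odd}
Let $G$ be symplectic with $K^1(\Ku_G(X))_\bQ\ne0$. Then $G$ has exactly one $\tau$-subgroup, and $(X,G)$ is split.
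\end{lemma}
\begin{proof}
The only components of fixed loci with odd cohomology are the plane cubics $X\cap\bP(V^g)$, for $g\in\tG$ with $d(g)=3$. By \eqref{eq:AS}, the centraliser of one such $g$ has a non-zero invariant in $H^1$ of this curve, so it acts on the curve by translations. By Lemma \ref{lem:age} we may assume that $g=\tau$ and that the curve is $C_1$.

Let $\tau'\in\tG$ be conjugate in $\mathrm{GL}(V)$ to $\tau$. By Lemma \ref{lem:commute} it acts on $C_1$ by a translation. It has only two eigenvalues, so it fixes a line in $\bP(V^\tau)$ pointwise, and hence it fixes a point of $C_1$. Thus $\tau'$ is trivial on $C_1$ and scalar on $V^\tau$. So $\tau'$ has the same eigenspaces as $\tau$, and they generate the same subgroup of $G$.

In particular $\langle\tau\rangle$ is normal, and $\Ku_G(X)\simeq D^b_Q(A)$ with $Q=G/\langle\tau\rangle$. The group $Q$ acts on $A$ faithfully and symplectically, so its non-trivial elements have finite fixed loci. By \eqref{eq:AS}, $H^{\mathrm{odd}}(A,\bC)^Q\ne0$. Thus the linear part of each element of $Q$ has an eigenvalue $1$. It also has finite order and determinant $1$, so $Q$ acts by translations.
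\end{proof}

\subsection{The Euler number}
In this subsection $G$ is symplectic. For commuting $g,h\in\tG$, put $d(g,h)=\dim(V^g\cap V^h)$. For a normal subgroup $N\subset G$, put
\[\varepsilon(N,G)=\frac1{|\tG|}\sum_{g\in\tN,\ h\in\tG,\ gh=hg}(-2)^{d(g,h)}.\]
The group $\mathrm{SL}_2(\bZ)$ acts on the set $\Hom(\bZ^2,\tG)$ of commuting pairs. It preserves the subgroup that a pair generates, and hence $d(g,h)$.

\begin{lemma}\label{lem:count}
We have $\dim K^0(\Ku_N(X))_\bQ^G-\dim K^1(\Ku_N(X))_\bQ^G=\varepsilon(N,G)$.
\end{lemma}
\begin{proof}
By \eqref{eq:AS} and the Lefschetz formula, the corresponding number for $D^b_N(X)$ is $\frac1{|G|}\sum e(X^g\cap X^h)$, summed over commuting $g\in N$, $h\in G$. We must subtract the number of $G$-orbits of irreducible representations of $\tN$. This equals the number of $\tG$-conjugacy classes in $\tN$, which is $1/|\tG|$ times the number of commuting pairs in $\tN\times\tG$.

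If the lifts of $g$ and $h$ do not commute, they have no common eigenvector, and the pair contributes to neither count. Suppose they commute. A joint eigenspace of dimension $d$ contributes $d$ to $e(X^g\cap X^h)$ if $f$ vanishes on it. Otherwise it contributes the Euler number $d+((-2)^d-1)/3$ of a smooth cubic in $\bP^{d-1}$. By \S\ref{subsec:aut},
\[e(X^g\cap X^h)-3=\frac13\sum(-2)^{d(\tilde g,\tilde h)},\]
where the sum is over the nine pairs of lifts. Summing over $(g,h)$ gives the claim.
\end{proof}

The next lemma reflects the modularity of the elliptic genus of a Landau--Ginzburg orbifold \cite{KYY}. We give a direct proof.

\begin{lemma}\label{lem:24}
If $K^1(\Ku_G(X))_\bQ=0$, then $\varepsilon(G,G)=24$.
\end{lemma}
\begin{proof}
For $g\in\tG$ and $d=d(g)$, let $J_g=\Omega^d_{V^g}/df\wedge\Omega^{d-1}_{V^g}$, graded by $\deg x_j=\deg dx_j=1$. For $d=0$ this means $J_g=\bC$. It lives in degrees $d,\dots,2d$. Let $\tG_g$ be the centraliser of $g$, and define, summing over conjugacy classes,
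\[P(t)=\sum_{[g]}(-1)^{d(g)}\,t^{3\age(g)-9}\sum_k\dim(J_g)_k^{\tG_g}\,t^k.\]
Since $\mu_3\subset\tG_g$, only degrees $k$ divisible by $3$ occur. The identity contributes $t^{-3}+t^3$ plus a constant. The scalars $\omega$ and $\omega^2$ contribute $t^{-3}$ and $t^3$. Elements with $d=1$ contribute nothing. For $d=3$, the space $J_g^{\mu_3}$ is $H^1$ of the fixed plane cubic, which has no invariants by hypothesis. All remaining elements contribute constants, by Lemma \ref{lem:age}. Hence
\begin{equation}\label{eq:P}
P(t)=2t^{-3}+c+2t^3
\end{equation}
for some integer $c$.

Let a commuting pair $(g,h)$ have joint eigenvalues $(e^{2\pi i\alpha_j},e^{2\pi i\beta_j})$, with $0\le\alpha_j,\beta_j<1$. Computing the graded trace of $h$ on $J_g$ from the Koszul complex gives
\[P(t)=\frac1{|\tG|}\sum_{gh=hg}\prod_{j=1}^6\varphi_{\alpha_j,\beta_j}(t),\qquad
\varphi_{\alpha,\beta}(t)=\begin{cases}t^{3\alpha-3/2},&\alpha\ne0,\\[2pt] t^{-1/2}\,\dfrac{t^2-\lambda}{1-\lambda t},&\alpha=0,\end{cases}\]
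where $\lambda=e^{2\pi i\beta}$. Let $m(\alpha,\beta)$ and $n(\alpha,\beta)$ be the first and second derivatives of $\log\varphi_{\alpha,\beta}(e^s)$ at $s=0$. One computes:
\[\begin{array}{c|ccc}
&\varphi_{\alpha,\beta}(1)&m(\alpha,\beta)&n(\alpha,\beta)\\\hline
\alpha\ne0&1&3(\alpha-\frac12)&0\\[2pt]
\alpha=0,\ \beta\ne0&1&\frac32\cdot\frac{1+\lambda}{1-\lambda}&\frac3{4\sin^2\pi\beta}\\[2pt]
\alpha=\beta=0&-2&0&\frac14
\end{array}\]
Differentiating $P(e^s)$ twice and using \eqref{eq:P}, we get
\begin{equation}\label{eq:36}
36=\frac1{|\tG|}\sum_{gh=hg}(-2)^{d(g,h)}\Big[\Big(\sum_jm(\alpha_j,\beta_j)\Big)^2+\sum_jn(\alpha_j,\beta_j)\Big].
\end{equation}

Consider Hecke's Eisenstein series of weight one,
\[E_{\alpha,\beta}(z)=\alpha+\frac1{2\pi i}\frac{\vartheta'}{\vartheta}(\alpha z+\beta;z),\qquad E_{0,0}=0,\]
where $\vartheta$ is the odd Jacobi theta function (cf.\ \cite[\S4.8]{DS}). They are holomorphic, including at the cusps. In weight one, $\mathrm{SL}_2(\bZ)$ permutes them through its action on $(\alpha,\beta)\in(\bQ/\bZ)^2$. Therefore $\sum_{gh=hg}(-2)^{d(g,h)}(\sum_jE_{\alpha_j,\beta_j})^2$ is a modular form of weight two and level one, so it is zero. By the product formula for $\vartheta$, the constant term of $E_{\alpha,-\beta}$ is $m(\alpha,\beta)/3$. Replacing $h$ by $h^{-1}$, we see that the squares in \eqref{eq:36} contribute zero in total.

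Since $\sum_{k=1}^{r-1}\sin^{-2}(\pi k/r)=(r^2-1)/3$, the function $n$ has average $1/4$ on the $r$-torsion of $(\bQ/\bZ)^2$, for every $r$. By M\"obius inversion it has average $1/4$ on the points of exact order $r$. Along an $\mathrm{SL}_2(\bZ)$-orbit of commuting pairs, each $(\alpha_j,\beta_j)$ is uniformly distributed over the points of one exact order. So \eqref{eq:36} reads $36=\frac64\,\varepsilon(G,G)$.
\end{proof}

\begin{proposition}\label{prop:rank}
Let $N\subset G$ be normal of prime index $p$. If $K^1(\Ku_G(X))_\bQ$ and $K^1(\Ku_N(X))_\bQ$ vanish, then $\dim K^0(\Ku_N(X))_\bQ^G=48/(p+1)$.
\end{proposition}
\begin{proof}
Sort the commuting pairs in $\tG$ by their image in $(G/N)^2$. The group $\mathrm{SL}_2(\bZ)$ permutes the $p^2-1$ non-zero images transitively. So each of them contributes the same amount, say $b|\tN|$, to $\sum(-2)^{d(g,h)}$. Lemma \ref{lem:24}, applied to $G$ and $N$, gives
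\[24p=24+(p^2-1)b,\qquad p\,\varepsilon(N,G)=24+(p-1)b.\]
Hence $\varepsilon(N,G)=48/(p+1)$, and Lemma \ref{lem:count} applies.
\end{proof}

\section{Semirigid objects}\label{sec:semirigid}
Throughout this section $G$ is symplectic. Two non-isomorphic stable objects of the same phase satisfy $([E],[F])\ge0$. So a stable spherical object is determined by its class and phase, and a stability condition has only countably many of them.

\subsection{From one object to a surface}
Objects of $\Ku_G(X)$ with scalar endomorphisms and no negative self-extensions are parametrised by an algebraic space, locally of finite type. Let $M$ be the open subspace of semirigid objects. It is a smooth symplectic surface, as in Mukai's work. Indeed, for a deformation $E'$ of a semirigid object over $B=\bC[t]/t^n$, the minimal model of $R\Hom(E',E')$ has the form $B\to B^2\to B$. The first map vanishes because the identity is a cocycle, and the second vanishes by Serre duality. Smoothness follows by $T^1$-lifting.

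The following lemma adapts Mumford's argument on zero-cycles \cite{Mum}. For stable factors of points on $K3$ surfaces, compare \cite{HMS,BB}.

\begin{lemma}\label{lem:moving}
Let $\mathcal C$ be a countable set of objects of $\Ku_G(X)$. Every non-empty open set $U\subset M$ contains an object that is not an iterated extension of objects of $\mathcal C$.
\end{lemma}
\begin{proof}
The iterated extensions are the fibres of countably many families $\mathcal E$ over smooth affine varieties $T$, where each $\mathcal E$ is an iterated extension of constant families. To construct these inductively, stratify the base until the relative Ext sheaves are locally free, and pass to the total space of the relative $\Ext^1$.

Suppose that these families cover $U$. Then for one of them, an open subset of $T$ maps to $U$ with two-dimensional image. By generic smoothness the symplectic form has non-zero pullback. The pullback is the two-form $(\xi,\xi')\mapsto\tr(\kappa(\xi)\circ\kappa(\xi'))$, where $\kappa$ is the Kodaira--Spencer map and $\tr$ is the trace in Serre duality. Up to a constant, this is the component of $\ch_3(\mathcal E)$ in $H^0(T,\Omega_T^2)\otimes H^3(X,\Omega^1_X)$; see \cite{KM}. So it is additive in exact triangles, and it vanishes for constant families. This is a contradiction.
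\end{proof}

\begin{proposition}\label{prop:twisted}
If $\Ku_G(X)$ contains a semirigid object, then $\Ku_G(X)\simeq D^b(S,\alpha)$ for a twisted $K3$ or abelian surface. The transcendental part of $K^0(\Ku_G(X))_\bQ$ is $\Ind T(X)_\bQ\cong T(X)_\bQ$. If $S$ is a $K3$ surface, then $\sigma_G\in\Stab^\dagger(S,\alpha)$.
\end{proposition}
\begin{proof}
Choose a small deformation $\sigma'$ of $\sigma_G$ with very general central charge $Z'$. Its kernel is negative definite and meets $\Lambda_G$ trivially. Non-proportional classes have $\bR$-linearly independent central charges.

We claim that some $\sigma'$-stable object has isotropic class. Suppose not, and let $E$ be any semirigid object. By Mukai's lemma \cite[Lemma 2.7]{HMS}, each Harder--Narasimhan factor $E'$ of $E$ has $\dim\Ext^1(E',E')\le2$, so $[E']^2\le0$. The stable factors of $E'$ have classes proportional to $[E']$, so they are spherical. Thus every point of $M$ is an iterated extension of stable spherical objects, contrary to Lemma \ref{lem:moving}.

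Fix the phase of a stable object with isotropic class. The classes of the semistable objects of this phase lie in a lattice of rank one. Let $v$ be the smallest that occurs. Then $v^2=0$, and all semistable objects of this class and phase are stable. They are therefore semirigid and pairwise orthogonal. A connected component $S$ of their moduli space is a smooth proper symplectic algebraic space of dimension two, hence a projective $K3$ or abelian surface. By Lemma \ref{lem:criterion}, the twisted universal family gives an equivalence $D^b(S,\alpha)\simeq\Ku_G(X)$. The skyscraper sheaves are $\sigma'$-stable of the same phase, which gives the last claim by \S\ref{subsec:stability}.

Finally, we view $T(X)_\bQ$ inside $K^0(\Ku(X))_\bQ$ through the Chern character. On this subspace $\Res\Ind=|G|$. So $\Ind$ embeds it in $H^{\mathrm{ev}}(S,\bQ)$ as an irreducible sub-Hodge structure with non-zero $(2,0)$-part. This is the transcendental part.
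\end{proof}

\subsection{Existence}
Let $E_1,\dots,E_n$ be spherical objects with $\Ext^i(E_j,E_k)=0$ for $j\ne k$ and $i\ne1$. Their \textbf{Ext graph} has $\dim\Ext^1(E_j,E_k)$ edges between $j$ and $k$. We count a double edge as a cycle.

\begin{lemma}\label{lem:cycle}
If an Ext graph has a cycle, and all its edge multiplicities are at most two, then $\Ku_G(X)$ contains a semirigid object.
\end{lemma}
\begin{proof}
Let $E_1,\dots,E_m$ be the consecutive vertices of a shortest cycle. There are exactly $m$ edges among them. Put $B_1=E_1$, and let $B_{j+1}$ be a non-split extension of $E_{j+1}$ by $B_j$. This exists because the Ext groups between $E_{j+1}$ and $B_j$ are concentrated in degree one and are non-zero. Inductively, $B_{j+1}$ has only scalar endomorphisms and no negative self-extensions. Since $[B_m]^2=-2m+2m=0$, the object $B_m$ is semirigid.
\end{proof}

\begin{lemma}\label{lem:prime}
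If $G$ has prime order $p$, then $\Ku_G(X)$ contains a semirigid object.
\end{lemma}
\begin{proof}
For $p=2$ use Proposition \ref{prop:surface} and \eqref{eq:K3}. Let $p$ be odd. A generator has holomorphic Lefschetz number $3$ on $F(X)$, so it fixes a line $\ell$. The representation $T_\ell F(X)$ is faithful and symplectic, so it has the form $\psi_1\oplus\psi_1^{-1}\oplus\psi_2\oplus\psi_2^{-1}$ with $\psi_1\ne1$. If $\psi_2=1$, then any linearisation of $F_\ell$ is semirigid. Otherwise the $p$ linearisations of $F_\ell$ are spherical. Their Ext graph is $4$-regular with multiplicities at most two, and Lemma \ref{lem:cycle} applies.
\end{proof}

\begin{lemma}\label{lem:perfect}
If $G\ne1$ is perfect, then $\Ku_G(X)$ contains a semirigid object.
\end{lemma}
\begin{proof}
We use Theorem \ref{thm:LZ}(3). For the Fermat cubic, let $D=3^4$ be the diagonal symplectic group. The image $Q$ of $G$ in $A_6$ is $A_5$ or $A_6$. An element of order five acts irreducibly on $D$, so $G\cap D$ is $1$ or $D$. The non-trivial perfect subgroups of the other groups in the list are simple. This leaves two cases.

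\emph{Case 1: $G$ is $A_5$, $A_6$, $A_7$, $L_2(7)$ or $L_2(11)$.} By Lemma \ref{lem:commute}, the $\tau$-subgroups generate an abelian normal subgroup, so there are none. The character of $W=\bigwedge^3V$ is as follows.
\[\begin{array}{c|cccccccc}
\text{order of }g&1&2&3&4&5&6&7&11\\\hline
\tr_W(g)&20&-4&2&0&0&2&-1&-2
\end{array}\]
All entries except the one for order six follow from Theorem \ref{thm:LZ}(4). They give $\dim W^{A_5}=(20-60+40)/60=0$. Elements of order six occur only in $A_7$ and $L_2(11)$, where they form a single class. Both groups contain $A_5$, so $\sum_g\tr_W(g)=0$, and this determines the remaining entry.

By \eqref{eq:ext}, for irreducible $\rho$ the object $\sk_\rho$ is semirigid exactly when
\[\sum_{g\in G}\tr_W(g)\,|\tr\rho(g)|^2=2|G|.\]
This holds for the following irreducible representations. The non-zero terms are listed by increasing order of $g$.
\[\begin{array}{c|c|l}
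G&\dim\rho&\sum_g\tr_W(g)\,|\tr\rho(g)|^2\\\hline
A_5&3&20\cdot9-4\cdot15=120\\
A_6&5&20\cdot25-4\cdot45+2\,(40\cdot4+40)=720\\
A_7&15&20\cdot225-4\cdot105+2\cdot70\cdot9+2\cdot210-720=5040\\
L_2(7)&6&20\cdot36-4\cdot21\cdot4-48=336\\
L_2(11)&10&20\cdot100-4\cdot55\cdot4+2\cdot110+2\cdot110-2\cdot120=1320
\end{array}\]

\emph{Case 2: $X$ is the Fermat cubic and $D\subset G$.} Write $W=\bigoplus W_I$ as a sum of coordinate lines, indexed by the three-element sets $I$ of coordinates. The group $D$ acts on $W_I$ by a character $\epsilon_I$, which is the indicator vector of $I$ in $\mathbb F_3^6/\langle(1,\dots,1)\rangle$. These twenty characters are distinct and non-trivial. Moreover, $\epsilon_J\epsilon_{J'}=\epsilon_I$ holds only if $J=J'$ is the complement $I^c$.

Fix $I$, with stabilisers $G_I\subset G$ and $Q_I\subset Q$. For irreducible representations $\psi$ of $Q_I$, the representations $\rho_\psi=\Ind_{G_I}^G(W_I\otimes\psi)$ are irreducible and distinct by Clifford theory. For irreducible representations $\pi,\pi'$ of $Q$, Frobenius reciprocity gives
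\begin{gather*}
\Hom_G(\pi,\pi'\otimes W)=0,\qquad\Hom_G(\rho_\psi,\pi\otimes W)=\Hom_{Q_I}(\psi,\pi),\\
\dim\Hom_G(\rho_\psi,\rho_{\psi'}\otimes W)\le1.
\end{gather*}
For the inequality, note that the $\epsilon_I$-part of $\rho_{\psi'}\otimes W$ is $W_{I^c}$ tensored with the $\epsilon_{I^c}$-part of $\rho_{\psi'}$. This is zero or irreducible under $G_I=G_{I^c}$. Since $\Ext^1(E,E)$ always has even dimension, all the objects $\sk_\pi$ and $\sk_{\rho_\psi}$ are spherical.

If $Q\cong A_5$, take for $I$ an orbit of length three of an element of order three. Then $Q_I\cong S_3$, for either embedding of $A_5$ in $A_6$. The five-dimensional $\pi$ contains the two-dimensional $\psi$ exactly twice, which gives a double edge.

If $Q=A_6$, then $Q_I=3^2{:}2$, with the involution acting by inversion. The two eight-dimensional representations of $A_6$ have trace $-1$ on all elements of order three. So each restricts to the sum of the four two-dimensional irreducible representations of $Q_I$. This gives a cycle of length four among whose vertices all multiplicities are at most one.

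In both situations Lemma \ref{lem:cycle} applies.
\end{proof}

\begin{proposition}\label{prop:existence}
For every symplectic $G\ne1$, the category $\Ku_G(X)$ contains a semirigid object.
\end{proposition}
\begin{proof}
We use induction on $|G|$. If $G$ has a normal $\tau$-subgroup, then $\Ku_G(X)\simeq D^b_{G/\langle\tau\rangle}(A)$, and a free orbit gives a semirigid object. Assume that it has none. By the uniqueness in Lemma \ref{lem:odd}, $K^1(\Ku_N(X))_\bQ=0$ for every normal subgroup $N\subset G$.

By Lemmas \ref{lem:prime} and \ref{lem:perfect}, we may assume that there is a normal subgroup $N\ne1$ of prime index $p$. By induction and Proposition \ref{prop:twisted}, $\Ku_N(X)\simeq D^b(S,\alpha)$, where $S$ is a $K3$ surface and $\sigma_N\in\Stab^\dagger(S,\alpha)$.

\emph{Step 1: there is a primitive isotropic class $w\in\Lambda_N^G$.} The group $G$ acts trivially on the transcendental part $\Ind T(X)_\bQ$. With $s$ as in Theorem \ref{thm:LZ}, Proposition \ref{prop:rank} gives
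\[\rk\Lambda_N^G=\frac{48}{p+1}-\rk T(X)\ge\frac{48}{p+1}-22+s.\]
In the groups of Theorem \ref{thm:LZ}(2), a subgroup with a quotient of order $p$ is itself of order $p$. Here $p=5$ for the first list and $p\ge7$ for the second. So $p\le5$, and $s\ge19$ if $p=5$. By Theorem \ref{thm:LZ}(1), $s\ge15$ if $p=3$, and $s\ge12$ if $p=2$. In every case $\rk\Lambda_N^G\ge5$. This lattice is indefinite by Proposition \ref{prop:index}, so $w$ exists by Meyer's theorem.

\emph{Step 2: passing to $\Ku_G(X)$.} Let $\nu$ be a small deformation of $\sigma_N$ whose central charge $Z$ is very general among the $G$-invariant ones. Then $\nu$ is $G$-invariant, since nearby stability conditions are determined by their central charges. Two invariant classes have $\bR$-proportional central charges only if they are proportional. The kernel of $Z\circ\Res$ on $\Lambda_G\otimes\bR$ is still negative definite.

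Choose a chamber for $w$ with $\nu$ in its closure. The objects of class $w$ that are stable in this chamber, of a fixed phase, form a non-empty open set of semirigid objects. They are $\nu$-semistable of some phase $\phi$. By Lemma \ref{lem:moving}, there are uncountably many $\nu$-stable objects $B$ of phase $\phi$.

Each $\Ind B$ is $\nu_G$-semistable, and $B$ is a summand of $\Res\Ind B$. So $B$ is one of the finitely many stable factors of $\Res F$, for some $\nu_G$-stable object $F$ of phase $\phi$. Hence there are uncountably many such $F$, and we can choose one that is not spherical. Thus $[F]^2\ge0$.

The class $\Res[F]$ is invariant and has the same phase as $w$, so it is a multiple of $w$. Therefore $([F],\Ind w)=0$. Also $(\Ind w)^2=pw^2=0$. For a suitable real $c$, the vector $[F]-c\Ind w$ lies in the kernel of $Z\circ\Res$, and its square is $[F]^2$. Hence $[F]^2=0$, and $F$ is semirigid.
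\end{proof}

\section{The equivalence}\label{sec:equivalence}

\subsection{The transcendental lattice}

\begin{proposition}\label{prop:lattice}
Let $G$ be symplectic and suppose that $\Ku_G(X)\simeq D^b(S)$ for a $K3$ surface $S$. Then there is a Hodge isometry $T(S)\cong T(X/G)(-1)$.
\end{proposition}
\begin{proof}
Let $Y\to X/G$ be any projective resolution. For $t\in T(X)_\bQ$, let $t_Y\in H^4(Y,\bQ)$ be its pullback, and put $t_S=\frac1{|G|}\Ind t$. As in Proposition \ref{prop:twisted}, the map $t\mapsto t_S$ is a Hodge isomorphism onto $T(S)_\bQ$. By adjunction,
\[(t_S,t'_S)=-\frac1{|G|}\int_Xtt'=-\int_Yt_Yt'_Y.\]
It remains to show that $t_S$ is integral if and only if $t_Y$ is.

Let $\tX$ be an equivariant projective resolution of the main component of $X\times_{X/G}Y$, with projections $a\colon\tX\to X$ and $b\colon\tX\to Y$. We have $Ra_*\calO_{\tX}=\calO_X$. Since $\tX/G$ has rational singularities, we also have $(Rb_*\calO_{\tX})^G=\calO_Y$. So $a^*$ and $b^*$ embed $\Ku_G(X)$ and $D^b(Y)$ as admissible subcategories of $D^b_G(\tX)$. Consequently $K^0(S)$ and $K^0(Y)$ are direct summands of $K^0_G(\tX)$.

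The classes $a^*t_S$ and $b^*\ch^{-1}(t_Y)$ agree in $K^0_G(\tX)_\bQ$. Indeed, under \eqref{eq:AS} both have identity component $a^*t$. For $g\ne1$, the $g$-component of the first vanishes because the class is induced. The $g$-component of the second is the pullback of $t|_{X^g}$, which vanishes because $t$ is transcendental and $\dim X^g\le2$. Hence $t_S$ is integral if and only if $t_Y\in\ch(K^0(Y))$.

If $t_Y=\ch(\xi)$, then $t_Y=-c_2(\xi)$ modulo torsion, so $t_Y$ is integral. Conversely, let $t_Y$ be integral. The variety $Y$ is unirational, so $H^7(Y,\bZ)\cong H_1(Y,\bZ)=0$ and $H^2(Y,\bZ)=\mathrm{Pic}(Y)$. By the Atiyah--Hirzebruch spectral sequence, every integral class of degree $4$, $6$ or $8$ is the leading term of the Chern character of an element of $K^0(Y)$. Choose $\xi$ with $\ch(\xi)=t_Y+t_6+t_8$, where $t_i\in H^i(Y,\bQ)$.

The class $t_Y$ is orthogonal to all algebraic classes. So for every line bundle $L$,
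\[\int_Yt_6\,c_1(L)=\chi(\xi\otimes L)-\chi(\xi)\in\bZ.\]
By Poincar\'e duality $t_6$ is integral, and we can modify $\xi$ so that $t_6=0$. Then $\int_Yt_8=\chi(\xi)\in\bZ$. Subtracting a multiple of the class of a point gives $\ch(\xi)=t_Y$.
\end{proof}

\subsection{Non-symplectic groups}

\begin{proposition}\label{prop:nonsymplectic}
Suppose that $G\ne G_s$ and that $\Ku_G(X)\simeq D^b(Y,\alpha)$ for a smooth projective variety $Y$. Then $(X,G)$ is split.
\end{proposition}
\begin{proof}
Let $n=|G/G_s|$. By \eqref{eq:serre}, the $n$-th power of the Serre functor is $[2n]$. Applying it to a locally free twisted sheaf shows that $\dim Y=2$ and that $\omega_Y$ is torsion. The functor $-\otimes\omega_Y$ corresponds to $-\otimes\det^{-1}$. So the Euler form of $\Ku_G(X)$ is symmetric, and $-\otimes\det$ acts trivially on $K^*(\Ku_G(X))_\bQ$.

We first show that $n$ is a power of $3$. The characters of $\Gamma$ span the class functions on $\tG$. By \eqref{eq:euler}, symmetry of the Euler form therefore gives
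\[\det(1-g)=\det(1-g^{-1})=\det(g)^{-1}\det(1-g)\qquad\text{for all }g\in\tG.\]
So every $g\in\tG$ with $\det g\ne1$ has an eigenvalue $1$. If a prime $p\ne3$ divides $n$, choose $g\in\tG$ of $p$-power order with $\det g\ne1$. Then $\omega g$ has the same determinant and no eigenvalue $1$, a contradiction.

The functor $-\otimes\det$ is not the identity, since $\Hom(\sk_1,\sk_1\otimes\det)=0$ by \eqref{eq:ext}. Its order is thus a non-trivial power of $3$, so $\omega_Y^{\otimes2}$ is non-trivial. By the classification of surfaces, $Y$ is bielliptic. In particular $K^1(\Ku_G(X))_\bQ\ne0$.

As $\det$ acts trivially on this space, only elements $g\in G_s$ contribute to it in \eqref{eq:AS}. Hence $K^1(\Ku_{G_s}(X))_\bQ\ne0$. By Lemma \ref{lem:odd}, $G_s$ has a unique $\tau$-subgroup, which is then normal in $G$, and $G_s/\langle\tau\rangle$ acts freely on $A$. Proposition \ref{prop:surface} gives $\Ku_G(X)\simeq D^b_{G/\langle\tau\rangle}(A)$.

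Suppose that some $g$ with $\det g\ne1$ has a fixed point on $A$. Then the class $1\in H^0(A^g)$ and its conjugates give a non-zero element of \eqref{eq:AS} on which $-\otimes\det$ acts by $\det g$. This is impossible, so $G/\langle\tau\rangle$ acts freely on $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $(X,G)$ is split, then Proposition \ref{prop:surface} gives $\Ku_G(X)\simeq D^b(A/G)$. The symplectic form of $F(X)$ restricts to a generator of $H^0(A,\omega_A)$. So the free quotient $A/G$ is abelian if $G$ is symplectic, and bielliptic otherwise. This proves (1). Part (3) is Proposition \ref{prop:nonsymplectic}.

Let $G$ be symplectic and $(X,G)$ not split. If $|G|=2$, apply Proposition \ref{prop:surface} to the $K3$ surface \eqref{eq:K3}. If $|G|>2$, then Propositions \ref{prop:existence} and \ref{prop:twisted} give $\Ku_G(X)\simeq D^b(S',\alpha)$, and $S'$ is a $K3$ surface by Lemma \ref{lem:odd}. Its transcendental lattice has rank $\rk T(X)\le10$ by Theorem \ref{thm:LZ}(1). So $S'$ has Picard number at least $12$. By \cite[Proposition 7.3]{HS}, every such twisted $K3$ surface is derived equivalent to an untwisted $K3$ surface $S$.

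In both cases Proposition \ref{prop:lattice} computes $T(S)$. Finally, a $K3$ surface of Picard number at least $12$ is determined by the Hodge isometry class of its transcendental lattice \cite[\S6]{Muk}. This proves (2).
\end{proof}

\end{document}
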